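\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The fixed point property and geodesically bounded sets in uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed convex subset of a complete CAT($\kappa$) space, $\kappa<0$, has the fixed point property for nonexpansive mappings exactly when it contains no geodesic ray. We prove that every separable superreflexive Banach space has an equivalent uniformly convex and uniformly smooth norm in which the same criterion holds for all closed convex sets. Such norms are generic among those satisfying the weak Opial condition. In particular they occur arbitrarily close to the norm of $\ell_2$, for which no unbounded closed convex set has the fixed point property. The criterion also holds in an infinite dimensional subspace of $L_p$, $1\le p<2$, with its usual norm.
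\end{abstract}

\section{Introduction}

A set $K$ has the fixed point property if every nonexpansive mapping $T\colon K\to K$ has a fixed point. By the theorem of Browder, G\"ohde and Kirk (see \cite{GK}), bounded closed convex subsets of uniformly convex Banach spaces have this property. An extension to all reflexive spaces, which we shall not use, has been announced in \cite{OAI}. For unbounded sets there is an obvious obstruction: if $K$ contains a geodesic ray, one can map $K$ to the ray and shift along it. The basic question about unbounded sets is to find the spaces in which this is the only obstruction.

Hilbert space is not one of them. Ray \cite{Ray} proved that there every unbounded closed convex set fails the fixed point property, even if it contains no ray (see also \cite{Sine}). Dom\'inguez Benavides \cite{DB} proved the same for $c_0$. Under negative curvature the answer changes. The absence of rays, called geodesic boundedness, characterizes the fixed point property in the real Hilbert ball \cite{GR} and in complete $\R$-trees \cite{EK}. Pi\k{a}tek extended this criterion to all complete CAT($\kappa$) spaces with $\kappa<0$ \cite{P15}, and later to complete CAT(0) spaces which are Gromov hyperbolic \cite{P18}.

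Much less has been known in Banach spaces. Reich \cite{Reich} showed that a closed convex subset of a reflexive space contains no half-line if and only if all its nonexpansive self-mappings have \emph{approximate} fixed points. Whether even one unbounded closed convex set in some Banach space has the fixed point property was long open (see \cite[Question XV]{Kirk}). It was settled very recently by Jap\'on and Laguna-Ricart \cite{JL}, whose work is the closest to ours. They construct such a set in a renorming of $\R\oplus\ell_2$. Their argument uses a distinguished point of that particular set, and other geodesically bounded sets in their space fail the fixed point property (see Remark \ref{box}).

Our goal is to show that the full criterion known from negative curvature can hold in linear spaces. We prove that \emph{every separable superreflexive space has an equivalent uniformly convex and uniformly smooth norm in which a nonempty closed convex set has the fixed point property if and only if it is geodesically bounded}. A single norm thus gives the fixed point property to every closed convex set that could have it in any equivalent norm. Moreover, among the norms satisfying the weak Opial condition this behaviour is typical in the sense of Baire category, so Ray's theorem describes an exceptional case. For bounded sets, renorming and genericity theorems can be found in \cite{vD,DBP}.

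On $\ell_2$ a norm satisfying the criterion can be written down. If $(u_n)$ is dense in the unit sphere and $a_n=2^{-4^n}$, one may take
\begin{equation}\label{explicit}
N(x)=\|x\|_2+\sum_{n=1}^\infty a_n\sqrt{a_n^6\|x\|_2^2+\langle x,u_n\rangle^2}.
\end{equation}

We borrow from \cite{P15} the plan of taking approximate fixed points that escape to infinity and examining $T$ on a bounded part of the long segments leading to them. What replaces curvature is the following. Seen from far away along such a segment, the level sets of the distance are close to slabs $\{|f|\le r\}$, and as the distance grows the functional $f$ runs through a dense set of directions. The mapping $T$ has to respect all these slabs, and this forces it to be the identity.

Section 2 collects definitions and standard facts. Section 3 contains the rigidity statement just described (Lemma \ref{rigid}) and two constructions of norms. The main theorems and their consequences are proved in Section 4, which ends with the cases that remain open.

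\section{Preliminaries}

All Banach spaces are real and, unless stated otherwise, infinite dimensional. Convexity is meant in the linear sense, and $\wto$ denotes weak convergence. A \emph{geodesic ray} is an isometric embedding of $[0,\infty)$. A convex set is \emph{geodesically bounded} if it contains no geodesic ray, and \emph{linearly bounded} if it contains no half-line.

\begin{pro}[compare \cite{Reich,Shafrir}]\label{rays}
For a nonempty closed convex subset $K$ of a reflexive space the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] $K$ is geodesically bounded;
\item[\emph{(ii)}] $K$ is linearly bounded;
\item[\emph{(iii)}] $z_k/\|z_k\|\wto0$ whenever $z_k\in K$ and $\|z_k\|\to\infty$.
\end{enumerate}
\end{pro}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails, we may assume that $z_k/\|z_k\|\wto u\ne0$. For $x\in K$ and $r>0$ the points $x+r(z_k-x)/\|z_k\|$ eventually lie in $K$ and tend weakly to $x+ru$, so (ii) fails.

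Finally, let $c$ be a geodesic ray in $K$, and choose norm one functionals $g_k$ with $g_k(c(k)-c(0))=k$. Then $g_k(c(t)-c(0))=t$ for $t\le k$. A weak$^*$ cluster point $g$ of $(g_k)$ satisfies this equality for all $t$. Hence $g(c(k))/\|c(k)\|\to1$, and (iii) fails.
\end{proof}

In the rest of this section $X$ is reflexive. Let $\W$ be the set of weakly null sequences $(v_k)$ in $X$ with $\|v_k\|\to1$. It is nonempty. If $X$ is separable and $(f_n)$ is dense in the unit sphere of $X^*$, then $\sum2^{-n}|f_n(x)|$ is a continuous norm which tends to $0$ along every sequence from $\W$. Its closed unit ball is therefore an unbounded, geodesically bounded, closed convex set.

For $y\in X$ put
$$
\alpha(y)=\sup_{(v_k)\in\W}\limsup_{k\to\infty}\|v_k+y\|-1,\qquad
\beta(y)=\inf_{(v_k)\in\W}\liminf_{k\to\infty}\|v_k+y\|-1.
$$
For another equivalent norm $N$ we write $\W_N$, $\alpha_N$ and $\beta_N$. The norm satisfies the \emph{weak Opial condition} if
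\begin{equation}\label{opial}
\liminf_{k\to\infty}\|x_k\|\le\liminf_{k\to\infty}\|x_k+y\|\qquad\text{whenever }x_k\wto0,\ y\in X.
\end{equation}
It satisfies the \emph{Opial condition} \cite{Opial} if the inequality is strict for $y\neq0$. By passing to subsequences and rescaling, \eqref{opial} is equivalent to $\beta\ge0$. It is also equivalent to requiring $\limsup(\|x_k\|-\|x_k+y\|)\le0$ for all such $(x_k)$ and $y$. The usual norm of $\ell_p$, $1<p<\infty$, satisfies the Opial condition.

Let $\Op(X)$ be the set of equivalent norms on $X$ satisfying the weak Opial condition, with the metric
$$
d(N,N')=\sup_{x\ne0}\left|\log\frac{N(x)}{N'(x)}\right|.
$$

\begin{pro}\label{facts}
Let $X$ be reflexive.
\begin{enumerate}
\item[\emph{(i)}] If $d(N,N')\le\log(1+\gamma)$, then $|\alpha_N(y)-\alpha_{N'}(y)|$ and $|\beta_N(y)-\beta_{N'}(y)|$ are at most $\gamma(2+N(y))$. The metric space $\Op(X)$ is complete.
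\item[\emph{(ii)}] If $N_i\in\Op(X)$, $1\le p<\infty$, and the finite or infinite sum $\sum N_i^p$ converges uniformly on the unit ball, then $(\sum N_i^p)^{1/p}\in\Op(X)$.
\item[\emph{(iii)}] Passing to the dual norm is an isometry of $\Op(X)$ onto $\Op(X^*)$.
\item[\emph{(iv)}] If $N\in\Op(X)$ is uniformly smooth, then $\alpha_N(y)=o(N(y))$ as $y\to0$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Sequences of unit vectors suffice to compute $\alpha$ and $\beta$. The map $v\mapsto v'=v/N'(v)$ is a bijection between the two unit spheres, and both it and its inverse preserve weakly null sequences. For $N(v)=1$ we have $N'(v'-v)\le\gamma$ and $|N'(v+y)-N(v+y)|\le\gamma(1+N(y))$. This gives the estimate. Hence the condition $\beta_N\geq 0$ defines a closed subset of the complete metric space of all equivalent norms.

(ii) If $x_k\wto0$, then $\limsup_k(N_i(x_k)^p-N_i(x_k+y)^p)\le0$ for each $i$. By uniform convergence these inequalities may be added.

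(iii) Duality preserves $d$, so by reflexivity it suffices to show that $N\in\Op(X)$ implies $N^*\in\Op(X^*)$. Let $f_k\wto0$ and $g\in X^*$. Choose $x_k$ with $N(x_k)=1$ and $f_k(x_k)=N^*(f_k)$. Pass to a subsequence along which $N^*(f_k+g)$ tends to its lower limit and $x_k\wto x$. Then $\limsup N(x_k-x)\le1$ and $(f_k+g)(x_k-x)=N^*(f_k)+o(1)$, which gives \eqref{opial} for $N^*$.

(iv) If $\rho$ is the modulus of smoothness, then $N(v+y)+N(v-y)\le2+2\rho(N(y))$ for $N(v)=1$. As $\beta_N(-y)\ge0$, we get $0\le\alpha_N(y)\le2\rho(N(y))$.
\end{proof}

The following property will take the place of negative curvature.

\begin{df}\label{osc}
The norm of $X$ is \emph{oscillating} if for all $y,y'\in X$ with $y'\notin\R y$ and every $\eta>0$ there is $t\in(0,\eta)$ such that
$$
\alpha(ty)<\eta t\qquad\text{and}\qquad\alpha(ty)<\beta(ty').
$$
\end{df}

Here $y=0$ is allowed, and $y'$ may be much shorter than $y$. A Hilbert norm is not oscillating, since for it $\alpha(y)=\beta(y)=\sqrt{1+\|y\|^2}-1$.

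For a convex function $F$ we write
$$
\Delta_F(x,y)=\frac{F(x)+F(y)}2-F\Big(\frac{x+y}2\Big)\ge0.
$$
For any fixed $1<p<\infty$, a norm $N$ is uniformly convex if and only if $\Delta_{N^p}(x_k,y_k)\to0$ implies $x_k-y_k\to0$ for all bounded sequences $(x_k)$, $(y_k)$. A norm is uniformly smooth if and only if its dual norm is uniformly convex. A space is \emph{superreflexive} if it has an equivalent uniformly convex norm, and then its dual is superreflexive too (see \cite[Chapter IV]{DGZ}). We shall need the following theorem of Odell and Schlumprecht.

\begin{thm}[{see \cite[Theorem 1.7 and the paragraph after it]{OS}}]\label{embed}
Every separable superreflexive space embeds isomorphically into a Banach space $Z$ with a finite dimensional decomposition such that, for some $1<p<\infty$ and $C<\infty$,
$$
\Big(\sum\|z_j\|^p\Big)^{1/p}\le C\Big\|\sum z_j\Big\|
$$
for every finite sequence $(z_j)$ of successive blocks of the decomposition.
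\end{thm}

\section{Technical lemmas}

We first record two consequences of Definition \ref{osc}.

\begin{lem}\label{first}
Let $X$ be a reflexive space with an oscillating norm.
\begin{enumerate}
\item[\emph{(i)}] If $(v_k)\in\W$, $g_k\in X^*$, $\|g_k\|\le1$ and $g_k(v_k)\to1$, then $g_k(y)\to0$ for every $y\in X$.
\item[\emph{(ii)}] The norm satisfies the Opial condition.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $y$ and $\eta>0$, choose $t>0$ with $\alpha(ty)<\eta t$. Then
$$
1+t\limsup g_k(y)\le\limsup\|v_k+ty\|\le1+\eta t.
$$
So $\limsup g_k(y)\le0$, and the same holds for $-y$.

(ii) Let $x_k\wto0$ and $y\ne0$. Pass to a subsequence along which $\|x_k+y\|$ tends to its lower limit $l$ and $\|x_k\|\to r$. It suffices to show that $l>r$. This is clear if $r=0$, and otherwise we rescale so that $r=1$. Definition \ref{osc} for the pair $0,y$ gives $t\in(0,1)$ with $\beta(ty)>\alpha(0)=0$. By convexity,
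$$
1<\liminf\|x_k+ty\|\le(1-t)+tl,
$$
so $l>1$.
\end{proof}

The next lemma is the central step of the paper. The mapping in it need not send $K$ into itself.

\begin{lem}\label{rigid}
Let $X$ be a reflexive space with an oscillating norm, let $K\subset X$ be convex, and let $T\colon K\to X$ be nonexpansive. Suppose that there are $z_k\in K$ such that
$$
\|z_k\|\to\infty,\qquad z_k/\|z_k\|\wto0,\qquad\|z_k-Tz_k\|\to0.
$$
Then $Tx=x$ for all $x\in K$.
\end{lem}

\begin{proof}
Fix $x\in K$. For large $k$ put $v_k=(z_k-x)/\|z_k-x\|$, so that $(v_k)\in\W$. Choose norm one functionals $g_k$ with $g_k(v_k)=1$. By Lemma \ref{first}(i) they tend to $0$ pointwise. We claim that
\begin{equation}\label{strip}
\beta\big(t(Tx-Tx')\big)\le\alpha\big(t(x-x')\big)\qquad\text{for all }x'\in K,\ t>0.
\end{equation}

Fix $t>0$. For large $k$ the point $p_k=x+v_k/t$ lies on the segment $[x,z_k]\subset K$. Put $w_k=t(Tp_k-Tx)$. Then $\|w_k\|\le1$. On the other hand,
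\begin{align*}
g_k(Tp_k-Tx)&=g_k(z_k-x)-g_k(Tz_k-Tp_k)+g_k(Tz_k-z_k)+g_k(x-Tx)\\
&\ge\|z_k-x\|-\|z_k-p_k\|+o(1)=\frac1t+o(1).
\end{align*}
Thus $g_k(w_k)\to1$ and $\|w_k\|\to1$.

Suppose that $w_k\wto w$ along a subsequence. Since $g_k(w)\to0$, along this subsequence
$$
\liminf\|w_k-w\|\ge\lim g_k(w_k-w)=1=\lim\|w_k\|.
$$
The Opial condition gives $w=0$. By reflexivity, $(w_k)$ is weakly null, so $(w_k)\in\W$. Now
$$
\|w_k+t(Tx-Tx')\|=t\|Tp_k-Tx'\|\le t\|p_k-x'\|=\|v_k+t(x-x')\|,
$$
and \eqref{strip} follows by letting $k\to\infty$.

Since \eqref{strip} holds for every $t>0$, Definition \ref{osc} shows that $Tx-Tx'\in\R(x-x')$ for every $x'\in K$. Taking $x'=z_k$, we find scalars $\mu_k$ such that
$$
(z_k-Tz_k)-(x-Tx)=\mu_kv_k.
$$
The left side converges in norm to $Tx-x$. Hence $(\mu_k)$ is bounded, and the right side tends weakly to $0$. Therefore $Tx=x$.
\end{proof}

\begin{rem}\label{box}
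The lemma fails for the usual norm of $\ell_2$. Take the geodesically bounded set $K=\{x\in\ell_2:0\le x_n\le1\text{ for all }n\}$, the mapping $(Tx)_n=x_n+2^{-n}(1-x_n)$, and $z_k=e_1+\dots+e_k$. This $T$ has no fixed point. It is also nonexpansive for the norm $\max\{\frac45\|x\|_2,\|x^+\|_2,\|x^-\|_2\}$, which is the restriction to $\{0\}\oplus\ell_2$ of the norm used in \cite{JL}.
\end{rem}

We now construct oscillating norms. Adding to a norm a rapidly convergent series built from a dense sequence of functionals is a device used by Read \cite{Read} for a problem on proximinality. Here each term is smoothed at its own scale, so that at suitable scales one term dominates all the others.

\begin{lem}\label{construct}
Let $X$ be separable and reflexive, and let $1\le p<2$. Suppose that the norm of $X$ satisfies the weak Opial condition and that $\alpha(y)=o(\|y\|^p)$ as $y\to0$. For every $\eps\in(0,1)$ there is an oscillating norm of the form
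\begin{equation}\label{norm}
N(x)^p=\frac1c\Big(\|x\|^p+\sum_{m=1}^\infty\eps_m\big(\delta_m^2\|x\|^2+f_m(x)^2\big)^{p/2}\Big),
\end{equation}
with $c,\eps_m,\delta_m>0$ and $f_m\in X^*$, such that $\|x\|\le N(x)\le(1+\eps)\|x\|$. Moreover, for each nonzero $f\in X^*$ there are positive numbers $t_n,s_n$ with $t_n\to0$, $s_n/t_n\to0$ and
\begin{equation}\label{shape}
\frac{\alpha_N(t_ny)}{s_n}\to|f(y)|^p,\qquad\frac{\beta_N(t_ny)}{s_n}\to|f(y)|^p,
\end{equation}
uniformly for $y$ in bounded sets.
\end{lem}

\begin{proof}
Put $\omega(r)=\sup\{\alpha(y):\|y\|\le r\}$, so that $\omega(r)=o(r^p)$ as $r\to0$. Let $(f_m)$ be dense in the unit sphere of $X^*$. Choose $\eps_m>0$ with
\begin{equation}\label{choice1}
\sum_m\eps_m\le\eps,\qquad\sum_{m>n}\eps_m=o(\eps_n).
\end{equation}
Since $p<2$, we can choose successively $1=\delta_0>t_1>\delta_1>t_2>\dots>0$ so that
\begin{equation}\label{choice2}
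\omega(nt_n)+\frac{t_n^2}{\delta_{n-1}}=o(\eps_nt_n^p),\qquad\delta_n=o(t_n).
\end{equation}
In particular $t_n\to0$. Put $c=1+\sum\eps_m\delta_m^p$ and define $N$ by \eqref{norm}. It is an $\ell_p$-sum of norms, hence a norm.

Let $\psi_m(u)=(\delta_m^2+u^2)^{p/2}-\delta_m^p$. The function $r\mapsto r^{p/2}$ is increasing, concave and subadditive, and $\delta_m^{p-2}\le\delta_m^{-1}$. Therefore
\begin{equation}\label{psi}
\max\{0,|u|^p-\delta_m^p\}\le\psi_m(u)\le\min\{|u|^p,u^2/\delta_m\}.
\end{equation}
By homogeneity this gives
$$
\|x\|^p\le N(x)^p\le\|x\|^p+\sum_m\eps_m|f_m(x)|^p.
$$
Hence $\|x\|\le N(x)\le(1+\eps)\|x\|$. The last sum tends to $0$ along weakly null sequences, so $\W_N=\W$.

Fix $R\ge1$, and let $\|y\|\le R$ and $n\ge R$. Put
$$
G_n(y)=1+\frac1c\sum_m\eps_m\psi_m(t_nf_m(y)).
$$
Suppose that $(v_k)\in\W$ and that $r=\lim_k\|v_k+t_ny\|$ exists. Then $1\le r\le1+\omega(nt_n)$, and
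$$
\lim_{k\to\infty}N(v_k+t_ny)^p=\frac1c\Big(r^p+\sum_m\eps_m\big(\delta_m^2r^2+t_n^2f_m(y)^2\big)^{p/2}\Big).
$$
This number lies between $G_n(y)$ and $r^pG_n(y)$. The existence of $r$ can always be arranged by passing to a further subsequence, so
\begin{equation}\label{squeeze}
G_n(y)^{1/p}\le1+\beta_N(t_ny)\le1+\alpha_N(t_ny)\le(1+\omega(nt_n))G_n(y)^{1/p}.
\end{equation}

We apply \eqref{psi} separately to the terms with $m<n$, $m=n$ and $m>n$, and obtain
$$
\Big|c(G_n(y)-1)-\eps_nt_n^p|f_n(y)|^p\Big|\le\frac{R^2t_n^2}{\delta_{n-1}}+\eps_n\delta_n^p+R^pt_n^p\sum_{m>n}\eps_m.
$$
By \eqref{choice1} and \eqref{choice2} the right side is $o(\eps_nt_n^p)$. Put $s_n=\eps_nt_n^p/(pc)$. Then $s_n/t_n\to0$ and $\omega(nt_n)=o(s_n)$. Thus \eqref{squeeze} shows that both $\alpha_N(t_ny)$ and $\beta_N(t_ny)$ are of the form
$$
s_n\big(|f_n(y)|^p+o(1)\big),
$$
uniformly for $\|y\|\le R$. Given $f\neq0$, pass to a subsequence along which $f_n\to f/\|f\|$, and replace $s_n$ by $s_n/\|f\|^p$. This proves \eqref{shape}.

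Finally, if $y'\notin\R y$, apply \eqref{shape} to a functional with $f(y)=0$ and $f(y')=1$. For any $\eta>0$ and all large $n$, the number $t=t_n$ meets the requirements of Definition \ref{osc}.
\end{proof}

\begin{rem}
In $\ell_2$ we have $\omega(r)\le r^2/2$. For $p=1$ and $a_n=2^{-4^n}$, the choice $\eps_n=a_n$, $t_n=a_n^2$, $\delta_n=a_n^3$ satisfies \eqref{choice1} with $\eps=1/2$. It also satisfies \eqref{choice2}, because $t_n^2/\delta_{n-1}=a_{n-1}\eps_nt_n$ for $n\ge2$. Up to a constant factor this gives the norm \eqref{explicit}.
\end{rem}

To use Lemma \ref{construct} in a general superreflexive space, we have to combine the weak Opial condition with uniform convexity. Taking a supremum over tail operators to obtain the Opial condition is an idea of van Dulst \cite{vD}. The averaging of operators below is a standard argument (compare \cite{Kalton}).

\begin{lem}\label{uc}
If $X$ is separable and superreflexive, then $\Op(X)$ contains a uniformly convex norm.
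\end{lem}

\begin{proof}
Regard $X$ as a subspace of the space $Z$ from Theorem \ref{embed}, and let $p$ be the exponent given there. For a finite interval $J$ of positive integers let $P_J$ be the associated projection, and put $Q_n=I-P_{[1,n]}$. Define
$$
|z|=\sup\Big(\sum_j\|P_{J_j}z\|^p\Big)^{1/p},
$$
where the supremum is over finite families of disjoint finite intervals. By Theorem \ref{embed} this is an equivalent norm on $Z$, and it satisfies $|Q_nz|^p+|z-Q_nz|^p\le|z|^p$. Balls and distances in this proof refer to $|\cdot|$.

Let $\pi\colon Z\to Z/X$ be the quotient map. The operators $\pi Q_n|_X=-\pi P_{[1,n]}|_X$ have finite rank and tend to $0$ pointwise. Hence the functions $(x,\varphi)\mapsto\varphi(\pi Q_nx)$ are continuous on the product of the weakly compact unit ball of $X$ and the weak$^*$ compact unit ball of $(Z/X)^*$. They are uniformly bounded and pointwise null, so they are weakly null in the space of continuous functions. By Mazur's theorem there is, for each $n$, a convex combination $R_n$ of the operators $Q_j$, $j\ge n$, such that
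\begin{equation}\label{near}
\dist(R_nx,X)\le|x|/n,\qquad x\in X.
\end{equation}
Each $I-R_n$ has finite rank, and $R_n\to0$ pointwise. By convexity,
\begin{equation}\label{lower}
|R_nz|^p+|z-R_nz|^p\le|z|^p,\qquad z\in Z.
\end{equation}
Both \eqref{near} and \eqref{lower} also hold with $I$ in place of $R_n$.

Take an equivalent uniformly convex norm $u\le|\cdot|$ on $X$. By the Hahn--Banach theorem it extends to a seminorm $u\le|\cdot|$ on $Z$. For $i\ge1$ define norms $H_i$ on $Z$ and $N_i$ on $X$ by
$$
H_i(z)^p=|z|^p+\frac{u(z)^p}i,\qquad N_i(x)=\sup\big\{H_i(Sx):S\in\{I,R_i,R_{i+1},\dots\}\big\}.
$$
Then $|x|^p\le N_i(x)^p\le2|x|^p$. We show that $N=(\sum2^{-i}N_i^p)^{1/p}$ is the required norm.

Let $x_k\wto0$ in $X$, $y\in X$ and $j\ge i$. For each fixed $n$ we have $R_nx_k-x_k\to0$. Hence, as $k\to\infty$,
$$
N_i(x_k)=\sup_{n\ge j}H_i(R_nx_k)+o(1)\le N_i(x_k+y)+\sup_{n\ge j}H_i(R_ny)+o(1).
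$$
Letting $j\to\infty$ gives $N_i\in\Op(X)$. By Proposition \ref{facts}(ii), $N\in\Op(X)$.

It remains to prove uniform convexity. For $r>0$ let $\theta(r)$ be the supremum of $|a-b|$ over all $a,b$ in the unit ball of $Z$ for which $\dist(a,X)$, $\dist(b,X)$ and $\Delta_{u^p}(a,b)$ are at most $r$. Since $u$ is uniformly convex on $X$ and $u^p$ is uniformly continuous on bounded subsets of $Z$, we have $\theta(r)\to0$ as $r\to0$.

Suppose that $x_k,y_k$ lie in the unit ball of $X$ and $\Delta_{N^p}(x_k,y_k)\to0$. Put $m_k=(x_k+y_k)/2$ and $d_k=(x_k-y_k)/2$. Fix $i$. Then $\Delta_{N_i^p}(x_k,y_k)\to0$. Choose $S_k\in\{I,R_i,R_{i+1},\dots\}$ with $H_i(S_km_k)^p\ge N_i(m_k)^p-1/k$. We have
$$
\frac1i\Delta_{u^p}(S_kx_k,S_ky_k)\le\Delta_{H_i^p}(S_kx_k,S_ky_k)\le\Delta_{N_i^p}(x_k,y_k)+\frac1k\to0.
$$
Together with \eqref{near}, this gives $\limsup|S_kd_k|\le\theta(1/i)$. Next, by \eqref{lower} and convexity,
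\begin{align*}
\frac{N_i(x_k)^p+N_i(y_k)^p}2\ge\frac{|x_k|^p+|y_k|^p}2&\ge|S_km_k|^p+|d_k-S_kd_k|^p\\
&\ge N_i(m_k)^p-\frac1k-\frac1i+|d_k-S_kd_k|^p.
\end{align*}
So $\limsup|d_k-S_kd_k|^p\le1/i$. Altogether $\limsup|d_k|\le\theta(1/i)+i^{-1/p}$ for every $i$, and hence $d_k\to0$.
\end{proof}

\section{Main results}

We first prove the criterion for oscillating norms, and then show that such norms are abundant.

\begin{thm}\label{main1}
Let $X$ be a reflexive Banach space with an oscillating norm. For a nonempty closed convex set $K\subset X$ the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] every nonexpansive mapping $T\colon K\to K$ has a fixed point;
\item[\emph{(ii)}] $K$ is geodesically bounded;
\item[\emph{(iii)}] $K$ is linearly bounded.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Proposition \ref{rays}. If $c$ is a geodesic ray in $K$, then $Tx=c(\|x-c(0)\|+1)$ is nonexpansive and increases the distance from $c(0)$ by $1$. So (i) implies (ii).

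Assume now that $K$ is geodesically bounded and that $T\colon K\to K$ is nonexpansive. After a translation, $0\in K$.

\medskip
{\bf Step 1.}
For $k\ge2$ the mapping $(1-1/k)T$ is a contraction of $K$ into itself. Let $z_k$ be its fixed point, so that
\begin{equation}\label{resolvent}
Tz_k-z_k=\frac{z_k}{k-1}.
\end{equation}

{\bf Step 2.}
We show that $(z_k)$ is bounded. Otherwise pass to a subsequence with $\|z_k\|\to\infty$. By Proposition \ref{rays}, $z_k/\|z_k\|\wto0$. Choose norm one functionals $g_k$ with $g_k(z_k)=\|z_k\|$. By \eqref{resolvent} and Lemma \ref{first}(i),
$$
\|Tz_k-z_k\|=g_k(Tz_k-T0)-\|z_k\|+g_k(T0)\le g_k(T0)\to0.
$$
Lemma \ref{rigid} now shows that $T$ is the identity. But then \eqref{resolvent} gives $z_k=0$, a contradiction.

\medskip
{\bf Step 3.}
The sequence $(z_k)$ is bounded, so $z_k-Tz_k\to0$ by \eqref{resolvent}. We finish with Opial's argument \cite{Opial}. Pass to a subsequence with $z_k\wto z\in K$. Then
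$$
\liminf\|z_k-Tz\|=\liminf\|Tz_k-Tz\|\le\liminf\|z_k-z\|,
$$
and Lemma \ref{first}(ii) gives $Tz=z$.
\end{proof}

\begin{thm}\label{main2}
Every separable superreflexive Banach space $X$ has an equivalent uniformly convex and uniformly smooth norm in which a nonempty closed convex set has the fixed point property if and only if it is geodesically bounded. Moreover, the norms with these properties include a dense $G_\delta$ subset of the nonempty complete metric space $\Op(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{uc} there is a uniformly convex norm $N_0\in\Op(X)$, and $\Op(X)$ is complete by Proposition \ref{facts}(i). In view of Theorem \ref{main1} and Baire's theorem, it suffices to show that uniform convexity, uniform smoothness and oscillation each hold on a dense $G_\delta$ subset of $\Op(X)$. The first two steps follow the method of \cite{FZZ}.

\medskip
{\bf Step 1.}
For $j\ge1$ let $V_j$ be the set of $N\in\Op(X)$ such that
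$$
\inf\{\Delta_{N^2}(x,y):N_0(x)\le1,\ N_0(y)\le1,\ N_0(x-y)\ge1/j\}>0.
$$
These sets are open, and their intersection is the set of uniformly convex norms in $\Op(X)$. For $N\in\Op(X)$ and $\gamma>0$ the norm $(N^2+\gamma N_0^2)^{1/2}$ lies in $\Op(X)$ by Proposition \ref{facts}(ii), and it belongs to every $V_j$. It tends to $N$ as $\gamma\to0$, so the intersection is dense.

\medskip
{\bf Step 2.}
The space $X^*$ is also separable and superreflexive. By Step 1 for $X^*$ and Proposition \ref{facts}(iii), the uniformly smooth norms form a dense $G_\delta$ subset of $\Op(X)$.

\medskip
{\bf Step 3.}
Let $D$ be a countable dense subset of $X^*\setminus\{0\}$. For $f\in D$ and $j\ge1$, let $U(f,j)$ be the set of $N\in\Op(X)$ for which there are $t\in(0,1/j)$ and $s\in(0,t/j)$ with
$$
\sup_{N_0(y)\le j}\max\Big\{\big|\alpha_N(ty)-s|f(y)|\big|,\ \big|\beta_N(ty)-s|f(y)|\big|\Big\}<s.
$$
By Proposition \ref{facts}(i), each $U(f,j)$ is open. Let $U$ be the intersection of all these sets.

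By Proposition \ref{facts}(iv), Lemma \ref{construct} applies with $p=1$ to every uniformly smooth norm in $\Op(X)$. It produces arbitrarily close norms, which lie in $\Op(X)$ by Lemma \ref{first}(ii) and in $U$ by \eqref{shape}. Together with Step 2, this shows that $U$ is dense.

Finally, let $N\in U$, $y'\notin\R y$ and $\eta>0$. Choose $f\in D$ with $|f(y)|<1$ and $|f(y')|>3$, and an integer $j>\max\{2/\eta,N_0(y),N_0(y')\}$. For the corresponding $t$ and $s$ we have $t<\eta$ and
$$
\alpha_N(ty)<2s<\min\{\eta t,\beta_N(ty')\}.
$$
Hence every norm in $U$ is oscillating.
\end{proof}

The usual norm of $\ell_p$ belongs to $\Op(\ell_p)$. So an arbitrarily small change of the Hilbert norm turns Ray's criterion into that of Pi\k{a}tek.

\begin{cor}[compare \cite{Ray}, \cite{P15} and \cite{JL}]
Let $1<p<\infty$ and $\eps>0$. There is a uniformly convex and uniformly smooth norm $N$ on $\ell_p$, with $\|x\|_p\le N(x)\le(1+\eps)\|x\|_p$, in which every nonempty closed convex set containing no half-line has the fixed point property. In particular, for any positive numbers $r_n$, every nonempty closed convex subset of $\{x\in\ell_p:|x_n|\le r_n\text{ for all }n\}$ has the fixed point property.
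\end{cor}

The criterion also occurs inside classical spaces without any renorming.

\begin{cor}
Let $1\le p<2$. The space $L_p[0,1]$ with its usual norm has a closed subspace $Y$, isomorphic to $\ell_2$, such that a nonempty closed convex subset of $Y$ has the fixed point property if and only if it is geodesically bounded.
\end{cor}

\begin{proof}
In $\ell_2$ we have $\alpha(y)\le\|y\|^2/2$, so Lemma \ref{construct} applies with the given $p$. Each $(\delta_m^2\|x\|^2+f_m(x)^2)^{1/2}$ is a Hilbert norm. By \eqref{norm}, $(\ell_2,N)$ is therefore isometric to a subspace of a countable $\ell_p$-sum of separable Hilbert spaces. Each summand embeds isometrically in $L_p[0,1]$ by means of independent Gaussian variables, and a countable $\ell_p$-sum of copies of $L_p[0,1]$ is isometric to $L_p[0,1]$. It remains to apply Theorem \ref{main1}.
\end{proof}

Other parts of the theory of bounded sets (see \cite{GK}) carry over to geodesically bounded sets as well.

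\begin{cor}
Let $K$ be a nonempty, closed, convex and geodesically bounded subset of a reflexive space $X$ with an oscillating norm.
\begin{enumerate}
\item[\emph{(i)}] If $T\colon K\to X$ is nonexpansive and is not the identity, then the set $\{x\in K:\|x-Tx\|\le\gamma\}$ is bounded for some $\gamma>0$.
\item[\emph{(ii)}] The set $(I-T)(K)$ is closed for every nonexpansive $T\colon K\to X$.
\item[\emph{(iii)}] If the norm is strictly convex, every commuting family of nonexpansive self-mappings of $K$ has a common fixed point.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Otherwise there are $z_k\in K$ with $\|z_k\|\ge k$ and $\|z_k-Tz_k\|\le1/k$. By Proposition \ref{rays} and Lemma \ref{rigid}, $T$ would be the identity.

(ii) Suppose that $z_k-Tz_k\to b$, and put $Sx=Tx+b$. If $S$ is not the identity, then $(z_k)$ is bounded by (i), and the argument of Step 3 in the proof of Theorem \ref{main1} applies to $S$. In either case $S$ has a fixed point in $K$, so $b\in(I-T)(K)$.

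(iii) By strict convexity the fixed point sets are closed and convex. The intersection of finitely many of them is geodesically bounded and invariant under the whole family. By Theorem \ref{main1} and induction, all these finite intersections are nonempty. Unless every member of the family is the identity, one of the fixed point sets is bounded by (i), and hence weakly compact. So the total intersection is nonempty.
\end{proof}

\begin{rem}[compare \cite{Shafrir}]
As follows from the work of Shafrir, in a nonreflexive space no norm makes linear boundedness sufficient. Here is a short argument. By James's theorem there is a norm one functional $f$ which does not attain its norm. The closed convex set $K=\{x:\|x\|\le1+f(x)\}$ is linearly bounded, since the direction $u$ of a half-line in $K$ would satisfy $\|u\|\le f(u)$. Choose unit vectors $u_n$ with $f(u_n)\ge1-2^{-n}$. Let $c$ be the unit speed polygonal path from $0$ with successive edges $u_1,u_2,\dots$ Then $\|c(t)\|\le t\le1+f(c(t))$. Hence $Tx=c(\|x\|+2)$ is a nonexpansive self-mapping of $K$ with $\|Tx\|\ge\|x\|+1$.
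\end{rem}

\begin{rem}
Superreflexivity is not necessary for the criterion itself. An $\ell_2$-sum of a sequence of finite dimensional spaces has the same functions $\alpha$ and $\beta$ as Hilbert space, so Lemma \ref{construct} and Theorem \ref{main1} apply to it. We do not know whether every separable reflexive space has an equivalent norm satisfying the criterion, nor whether a nonseparable Hilbert space can have one.
\end{rem}

\begin{thebibliography}{99}
\bibitem{DGZ}
R.~Deville, G.~Godefroy, V.~Zizler, Smoothness and renormings in Banach spaces, Longman, Harlow, 1993.
\bibitem{DB}
T.~Dom\'inguez Benavides, The failure of the fixed point property for unbounded sets in $c_0$, \textit{Proc. Amer. Math. Soc.}, \textbf{140}, 645--650 (2012).
\bibitem{DBP}
T.~Dom\'inguez Benavides, S.~Phothi, Porosity of the fixed point property under renorming, in: Fixed Point Theory and its Applications, 29--41, Yokohama Publ., Yokohama, 2008.
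\bibitem{vD}
D.~van Dulst, Equivalent norms and the fixed point property for nonexpansive mappings, \textit{J. London Math. Soc.} (2), \textbf{25}, 139--144 (1982).
\bibitem{EK}
R.~Esp\'inola, W.~A.~Kirk, Fixed point theorems in $\R$-trees with applications to graph theory, \textit{Topology Appl.}, \textbf{153}, 1046--1055 (2006).
\bibitem{FZZ}
M.~Fabian, L.~Zaj\'i\v{c}ek, V.~Zizler, On residuality of the set of rotund norms on a Banach space, \textit{Math. Ann.}, \textbf{258}, 349--351 (1982).
\bibitem{GK}
K.~Goebel, W.~A.~Kirk, Topics in metric fixed point theory, Cambridge University Press, Cambridge, 1990.
\bibitem{GR}
K.~Goebel, S.~Reich, Uniform convexity, hyperbolic geometry and nonexpansive mappings, Marcel Dekker, New York--Basel, 1984.
\bibitem{JL}
M.~Jap\'on, J.~Laguna-Ricart, An unbounded convex set with the fixed point property for nonexpansive mappings, arXiv:2610.14868 (2026).
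\bibitem{Kalton}
N.~J.~Kalton, Spaces of compact operators, \textit{Math. Ann.}, \textbf{208}, 267--278 (1974).
\bibitem{Kirk}
W.~A.~Kirk, Metric fixed point theory: a brief retrospective, \textit{Fixed Point Theory Appl.}, \textbf{2015}, Article 215 (2015).
\bibitem{OS}
E.~Odell, Th.~Schlumprecht, A universal reflexive space for the class of uniformly convex Banach spaces, \textit{Math. Ann.}, \textbf{335}, 901--916 (2006); arXiv:math/0507509.
\bibitem{OAI}
OpenAI, Fixed points of nonexpansive maps in reflexive Banach spaces, preprint, github.com/openai/math (2026).
\bibitem{Opial}
Z.~Opial, Weak convergence of the sequence of successive approximations for nonexpansive mappings, \textit{Bull. Amer. Math. Soc.}, \textbf{73}, 591--597 (1967).
\bibitem{P15}
B.~Pi\k{a}tek, The fixed point property and unbounded sets in spaces of negative curvature, \textit{Israel J. Math.}, \textbf{209}, 323--334 (2015); arXiv:1407.8438.
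\bibitem{P18}
B.~Pi\k{a}tek, On the fixed point property for nonexpansive mappings in hyperbolic geodesic spaces, \textit{J. Nonlinear Convex Anal.}, \textbf{19}, 571--582 (2018).
\bibitem{Ray}
W.~O.~Ray, The fixed point property and unbounded sets in Hilbert space, \textit{Trans. Amer. Math. Soc.}, \textbf{258}, 531--537 (1980).
\bibitem{Read}
C.~J.~Read, Banach spaces with no proximinal subspaces of codimension 2, \textit{Israel J. Math.}, \textbf{223}, 493--504 (2018).
\bibitem{Reich}
S.~Reich, The almost fixed point property for nonexpansive mappings, \textit{Proc. Amer. Math. Soc.}, \textbf{88}, 44--46 (1983).
\bibitem{Shafrir}
I.~Shafrir, The approximate fixed point property in Banach and hyperbolic spaces, \textit{Israel J. Math.}, \textbf{71}, 211--223 (1990).
\bibitem{Sine}
R.~Sine, On the converse of the nonexpansive map fixed point theorem for Hilbert space, \textit{Proc. Amer. Math. Soc.}, \textbf{100}, 489--490 (1987).
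\end{thebibliography}
\end{document}
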